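\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Annihilators in Cayley-Dickson algebras]
{A short proof of the dimension formula for annihilators in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $D$-locus theorem of Biss, Christensen, Dugger,
and Isaksen, by viewing left multiplication as a bordered skew-symmetric
operator. The same argument treats the elements that their theorem omits, and
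it yields their stability theorem for large annihilators.
\end{abstract}

\maketitle

\section{Introduction}

Repeatedly doubling the real numbers produces the Cayley-Dickson algebras $A_n$,
of dimension $2^n$. From $A_4$ onward they have zero-divisors, and one would like
to know the size of the annihilator $\Ann(a)$, the kernel of left multiplication
by $a$. Moreno \cite{M} proved that its dimension is divisible by $4$. Biss,
Dugger, and Isaksen \cite{BDI} found the sharp upper bound $2^n-4n+4$.

The main theorem of Biss, Christensen, Dugger, and Isaksen \cite{BCDI} is a
recursive formula for this dimension, valid on a codimension $4$ subspace of
$A_{n+1}$ whose elements are written $\{a,b\}$. Their proof first assembles a
complete formula for $\{a,b\}\{x,y\}$ from orthogonal and parallel cases. It then
studies a system of four equations, with a three-case check of independence.
This finds only part of the annihilator. The rest is settled by Moreno's
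divisibility theorem off a certain set, called the $D$-locus, and by a separate
construction on that set.

The idea of the present proof is to discard a two-dimensional component of the
product. What remains is an anti-commutative cross product, and the kernel
$N(a)$ of $x\mapsto a\times x$ is $\Ann(a)$ enlarged by the complex line through
$a$. This has two benefits. First, the only product formula that we need becomes
one identity with no cases (Lemma \ref{lem:mult}). Second, the operator attached
to $\{a,b\}$ is, up to a scalar, the direct sum of the operators attached to $a$
and $b$, bordered by one complex row and column. It is a classical fact that
bordering a skew-symmetric matrix changes its nullity by exactly one. The nullity
goes up when the new column is orthogonal to the old kernel, and in our situation
this condition is the definition of the $D$-locus.

The proof occupies Sections \ref{sctn:cd} through \ref{sctn:D}. It assumes only
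the basic properties of conjugation and of the Euclidean inner product. In
particular, the divisibility theorem is never used. Sections \ref{sctn:outside}
and \ref{sctn:stable} contain further consequences.

The coordinates $\{a,b\}$ and the $D$-locus are due to \cite{BCDI}, and the
complex structure that we use comes from \cite{M} and \cite{BDI}. Later work has
studied the spectrum of left multiplication \cite{BCDI2,P}, its determinant
\cite{K}, and the divisibility theorem over other fields \cite{Z}. We know of no
earlier proof of the dimension formula other than the original one.

\subsection{Statement of Results}

Throughout, $n\geq 2$, and dimensions and orthogonality are taken over $\R$. Write
elements of $A_n$ as pairs of elements of $A_{n-1}$. Put $i_n=(0,1)$, and let
$\C_n$ be the span of $1$ and $i_n$. Let $\HH_{n+1}$ be the subspace
$\C_n\oplus\C_n$ of $A_{n+1}$, so that
$\HH_{n+1}^\perp=\C_n^\perp\oplus\C_n^\perp$. For $a$ and $b$ in $\C_n^\perp$, set
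\[
\{a,b\}=\tfrac{1}{\sqrt2}\bigl(a+b,\ i_n(b-a)\bigr).
\]
Call $a$ and $b$ \dfn{$\C$-orthogonal} if $b$ is orthogonal to both $a$ and
$i_na$. By \cite[Remark 6.2]{BDI}, this is the meaning that the term has in
\cite{BCDI}.

\begin{defn}
The element $\{a,b\}$ lies in the \dfn{$D$-locus} if $a$ and $b$ are
$\C$-orthogonal, $a\perp\Ann(b)$, and $b\perp\Ann(a)$.
\end{defn}

Our goal is the following theorem, which combines
\cite[Theorems 1.3 and 1.5]{BCDI}. It is proved in Section \ref{sctn:D}, where we
also describe the annihilator itself.

\begin{thm}
\label{thm:main}
For non-zero $a$ and $b$ in $\C_n^\perp$,
\[
\dim\Ann\{a,b\}=\dim\Ann(a)+\dim\Ann(b)+
\begin{cases}
4 & \text{on the $D$-locus,}\\
0 & \text{off the $D$-locus.}
\end{cases}
\]
\end{thm}

The introduction of \cite{BCDI} leaves open the case of elements outside
$\HH_{n+1}^\perp$. Our method covers them too: Theorem \ref{thm:outside} expresses
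the dimension of the annihilator as that of an eigenspace in $A_n$. We are not
aware of an earlier statement of this formula.

Finally, let $T_n^c$ be the set of unit vectors in $A_n$ with annihilator of
dimension at least $2^n-4n+4-c$. In Section \ref{sctn:stable} we recover the
stability theorem \cite[Theorems 1.7 and 8.12]{BCDI}, reproving the upper bound
of \cite{BDI} along the way.

\begin{thm}
\label{thm:stable}
Suppose that $n\geq4$, that $4$ divides $c$, and that $0\leq c\leq 2^n-4n$. Then
$T_{n+1}^c$ consists exactly of the elements $\{a,0\}$ and $\{0,a\}$ with $a$ in
$T_n^c$ if and only if $n\geq\frac c4+4$.
\end{thm}

\section{Cayley-Dickson algebras}
\label{sctn:cd}

Start from $A_0=\R$ with $x^*=x$, and give $A_n=A_{n-1}\oplus A_{n-1}$ the
operations
\[
(p,q)^*=(p^*,-q),\qquad (p,q)(r,s)=(pr-s^*q,\ sp+qr^*).
\]
Write $\langle-,-\rangle$ for the Euclidean inner product on $A_n=\R^{2^n}$. An
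element $x$ is \dfn{imaginary} if $x\perp1$, or equivalently if $x^*=-x$. Thus
$\C_n^\perp$ consists of the pairs of imaginary elements.

We take three standard facts for granted; see \cite[Section 2, Corollary 3.5, and
Lemma 3.6]{BDI}. Conjugation is an involution with $(xy)^*=y^*x^*$. If $x$ is
imaginary, then $x^2=-|x|^2$. If $x$ is imaginary, then left multiplication by
$x$ is \dfn{skew}, meaning that $\langle xy,z\rangle=-\langle y,xz\rangle$.

\subsection{Complex structure}

Since $i_n(r,s)=(-s^*,r^*)$, left multiplication by $i_n$ is an isometry whose
square is $-1$. We make $A_n$ a complex vector space by setting $iy=i_ny$, and we
write $\C y$ for the complex span of $y$. If $V$ is a complex subspace, such as
$\C_n$, then $V^\perp$ is also complex and the orthogonal projection onto $V$ is
complex-linear.

The next lemma is a form of \cite[Lemmas 6.4 and 6.5]{BDI}.

\begin{lemma}
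\label{lem:conj}
If $a\in\C_n^\perp$, $y\in A_n$, and $\lambda\in\C$, then
$a(\lambda y)=\bar\lambda(ay)$ and $ay\perp\C y$.
\end{lemma}

\begin{proof}
Write $a=(p,q)$ and $y=(r,s)$. As $p$ and $q$ are imaginary,
\[
a(iy)=(-ps^*-rq,\ r^*p-qs)=-i(ay),
\]
which gives the first claim. By skewness, $\langle ay,y\rangle=0$ and
\[
\langle ay,iy\rangle=-\langle y,a(iy)\rangle=\langle y,i(ay)\rangle
=-\langle iy,ay\rangle,
\]
which gives the second.
\end{proof}

\subsection{The cross product}

For $a$ and $x$ in $\C_n^\perp$, define the \dfn{cross product} $a\times x$ to be
the orthogonal projection of $ax$ onto $\C_n^\perp$. (The symbol has a different
meaning in \cite{BCDI2}.) We have $a\times a=0$ because $a^2$ is real, so
$a\times x=-x\times a$. By Lemma \ref{lem:conj}, the cross product is
conjugate-linear in the second variable, and hence in each variable.

Let $N(a)$ be the kernel of $x\mapsto a\times x$ on $\C_n^\perp$. In particular,
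$N(0)=\C_n^\perp$.

\begin{lemma}
\label{lem:N}
For non-zero $a$ in $\C_n^\perp$, there is an orthogonal decomposition
\[
N(a)=\C a\oplus\Ann(a).
\]
Moreover, $a\times x=ax$ for all $x$ in $\C_n^\perp$ orthogonal to $\C a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conj}, left multiplication by $a$ maps $\C_n$ onto $\C a$ and
$\C a$ onto $\C_n$. It is therefore invertible on $B=\C_n\oplus\C a$ and, being
skew, it preserves $B^\perp$. So $\Ann(a)$ lies in $B^\perp$. On
$\C_n^\perp=\C a\oplus B^\perp$, the map $x\mapsto a\times x$ vanishes on the first
summand and agrees with $x\mapsto ax$ on the second.
\end{proof}

\section{Multiplication Formulas}
\label{sctn:mult}

Let $j$ be the element $(0,i_n)$ of $A_{n+1}$. Then $ij=(i_n,0)$, so
\[
\C_{n+1}^\perp=\HH_{n+1}^\perp\oplus\C j
\]
is an orthogonal sum of complex subspaces. Write $\pi$ for the orthogonal
projection of $A_{n+1}$ onto $\HH_{n+1}^\perp$.

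For $p$ and $q$ in $\C_n^\perp$, the definition of the bracket says that
\begin{equation}
\label{eq:coord}
(p,q)=\{a,b\}\quad\Longleftrightarrow\quad
p+iq=\sqrt2\,a\ \text{ and }\ p-iq=\sqrt2\,b. \tag{$*$}
\end{equation}
By the parallelogram law, $(a,b)\mapsto\{a,b\}$ is an $\R$-linear isometry from
$\C_n^\perp\oplus\C_n^\perp$ onto $\HH_{n+1}^\perp$. We write $\{X,Y\}$ for the
image of a subspace $X\oplus Y$.

The formulas below are contained in \cite[Lemmas 3.4 and 4.7, Theorem 4.5]{BCDI}.
The point is that the third has a direct proof, and that the other components of
the product are never needed.

\begin{lemma}
\label{lem:mult}
For $a$, $b$, $x$, and $y$ in $\C_n^\perp$:
\begin{enumerate}
\item $i\{a,b\}=\{-ia,ib\}$;
\item $\{a,b\}j=\{-b,a\}$;
\item $\pi\bigl(\{a,b\}\{x,y\}\bigr)=\sqrt2\,\{a\times x,\ b\times y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\{a,b\}=(p,q)$ and $\{x,y\}=(r,s)$. Parts (1) and (2) follow by applying
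\eqref{eq:coord} to $i(p,q)=(q,-p)$ and $(p,q)j=(iq,ip)$.

For (3), the projection of $(p,q)(r,s)=(pr+sq,\ sp-qr)$ is
\[
(P,Q)=(p\times r-q\times s,\ -p\times s-q\times r).
\]
Conjugate-linearity in each variable gives
\[
P\pm iQ=(p\pm iq)\times(r\pm is).
\]
Thus $P+iQ=2\,a\times x$ and $P-iQ=2\,b\times y$. Now use \eqref{eq:coord}.
\end{proof}

\section{Annihilation in $\C_{n+1}^\perp$}
\label{sctn:border}

This section contains the bordering argument. Given $u$ in $\C_{n+1}^\perp$, define
\[
S\colon\HH_{n+1}^\perp\to\HH_{n+1}^\perp,\quad Sv=\pi(uv),
\qquad K=\ker S,\qquad w=u\times j.
\]
The map $S$ is skew and conjugate-linear. Hence $K$ is a complex subspace, and
the image of $S$ is the orthogonal complement of $K$ in $\HH_{n+1}^\perp$. The
vector $w$ lies in $\HH_{n+1}^\perp$, since $uj\perp\C j$ by Lemma \ref{lem:conj}.

\begin{prop}
\label{prop:border}
Let $u$ belong to $\C_{n+1}^\perp$.
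\begin{enumerate}
\item If $w$ is not orthogonal to $K$, then $N(u)=K\cap(\C w)^\perp$, which has
dimension $\dim K-2$.
\item If $w$ is orthogonal to $K$, choose $v_0$ with $Sv_0=-w$. Then
$N(u)=K\oplus\C(v_0+j)$, which has dimension $\dim K+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\in\HH_{n+1}^\perp$ and $\lambda\in\C$. The component of
$u\times(v+\lambda j)$ in $\HH_{n+1}^\perp$ is $Sv+\bar\lambda w$. The inner product
of $u\times(v+\lambda j)$ with $\mu j$, for $\mu\in\C$, is
$\langle uv,\mu j\rangle=-\langle v,\bar\mu w\rangle$. So $v+\lambda j$ lies in
$N(u)$ if and only if
\[
Sv=-\bar\lambda w\qquad\text{and}\qquad v\perp\C w.
\]

In case (1), no non-zero complex multiple of $w$ is in the image of $S$. The
first condition therefore says that $\lambda=0$ and $v\in K$. The second says
that $v$ is orthogonal to the complex line spanned by the projection of $w$ onto
$K$.

In case (2), the first condition says that $v\in K+\lambda v_0$. The second is
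then automatic, because $w$ is orthogonal to the complex subspace $K+\C v_0$.
Indeed, $w\perp K$ by assumption, and $w=-\pi(uv_0)$ is orthogonal to $\C v_0$ by
Lemma \ref{lem:conj}.
\end{proof}

\section{The $D$-locus}
\label{sctn:D}

For $u=\{a,b\}$, Lemma \ref{lem:mult} shows that
\[
K=\{N(a),N(b)\}\qquad\text{and}\qquad w=\{-b,a\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $w\perp K$ if and only if $b\perp N(a)$ and $a\perp N(b)$. By Lemma
\ref{lem:N}, this says precisely that $u$ lies in the $D$-locus. The same lemma
gives
\[
\dim K=\dim\Ann(a)+\dim\Ann(b)+4,\qquad \dim\Ann(u)=\dim N(u)-2.
\]
By Proposition \ref{prop:border}, the dimension of $\Ann(u)$ is therefore $\dim K$
on the $D$-locus and $\dim K-4$ off it.
\end{proof}

\begin{remark}
\label{rem:explicit}
The proof also identifies $\Ann(u)$, as the orthogonal complement of $\C u$ in
$N(u)$. Off the $D$-locus, it consists of the elements of $\{N(a),N(b)\}$ that are
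$\C$-orthogonal to both $\{a,b\}$ and $\{-b,a\}$.

On the $D$-locus, choose $v_0$ orthogonal to $K$, and write
$\sqrt2\,v_0=\{x_0,-y_0\}$. By Lemmas \ref{lem:mult} and \ref{lem:N}, $x_0$ is the
solution of $ax_0=b$ orthogonal to $\Ann(a)$, and $y_0$ is the solution of $by_0=a$
orthogonal to $\Ann(b)$. The orthogonal complement of $\C u$ in $\{\C a,\C b\}$ is
the complex line through $\{|b|^2a,-|a|^2b\}$. We obtain the orthogonal
decomposition of \cite[Theorem 6.12]{BCDI}:
\[
\Ann\{a,b\}=\{\Ann(a),\Ann(b)\}\oplus\C\{|b|^2a,-|a|^2b\}
\oplus\C\bigl(\{x_0,-y_0\}+\sqrt2\,j\bigr).
\]
\end{remark}

The case in which one entry vanishes, first treated in \cite[Theorem 10.2]{BDI},
works in the same way.

\begin{prop}
\label{prop:one-sided}
For non-zero $a$ in $\C_n^\perp$, the annihilators of $\{a,0\}$ and $\{0,a\}$ have
dimension $\dim\Ann(a)+2^n-4$. Also, $N(\{a,0\})\subseteq\{N(a),\C_n^\perp\}$.
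\end{prop}

\begin{proof}
For $u=\{a,0\}$, the space $K=\{N(a),\C_n^\perp\}$ has dimension $\dim\Ann(a)+2^n$
and contains $w=\{0,a\}\neq0$. Apply Proposition \ref{prop:border}(1) and Lemma
\ref{lem:N}. For $u=\{0,a\}$, argue likewise with $K=\{\C_n^\perp,N(a)\}$ and
$w=\{-a,0\}$.
\end{proof}

\section{Elements outside $\HH_{n+1}^\perp$}
\label{sctn:outside}

Two kinds of elements remain. The first is covered by a result of Moreno
\cite[Corollary 1.9]{M}, for which we include a proof.

\begin{lemma}
\label{lem:regular}
If $x\in A_n$ does not lie in $\C_n^\perp$, then $\Ann(x)=0$.
\end{lemma}

\begin{proof}
Write $x=\lambda1+a$ with $\lambda\neq0$ in $\C$ and $a$ in $\C_n^\perp$. The two
terms of $xy=\lambda y+ay$ are orthogonal by Lemma \ref{lem:conj}, so $xy=0$ forces
$y=0$.
\end{proof}

\begin{thm}
\label{thm:outside}
Let $u=\{a,b\}+\lambda j$, where $a$ and $b$ lie in $\C_n^\perp$ and $\lambda\in\C$
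is non-zero. Then $\Ann(u)$ has the same dimension as the space $E$ of all $x$ in
$\C_n^\perp$ satisfying
\[
2\,b\times(a\times x)=-\bar\lambda^2x.
\]
In particular, $\dim\Ann(u)\leq2^n-4$.
\end{thm}

\begin{proof}
The element $u$ lies in $N(u)$ but not in $\HH_{n+1}^\perp$. This rules out case
(1) of Proposition \ref{prop:border}, so $\dim\Ann(u)=\dim N(u)-2=\dim K$. Since
$(\lambda j)\times v=-\bar\lambda(v\times j)$, Lemma \ref{lem:mult} gives
\[
S\{x,y\}=\bigl\{\sqrt2\,a\times x+\lambda y,\ \sqrt2\,b\times y-\bar\lambda x\bigr\}.
\]
The first entry vanishes exactly when $y=-\sqrt2\,\lambda^{-1}(a\times x)$, and the
second then vanishes exactly when $x\in E$. Thus $\dim K=\dim E$.

Finally, $E$ lies in the image of the skew map $z\mapsto b\times z$, and so it is
orthogonal to $N(b)$. As $\dim N(b)\geq2$ and $\dim\C_n^\perp=2^n-2$, the bound
follows.
\end{proof}

\section{Stability}
\label{sctn:stable}

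Large annihilators are easiest to discuss in terms of codimension. For $x$ in
$A_n$, put $\rk x=2^n-\dim\Ann(x)$. Call an element of $A_{n+1}$ \dfn{one-sided} if
it has the form $\{a,0\}$ or $\{0,a\}$. Proposition \ref{prop:one-sided} says that
\begin{equation}
\label{eq:rank}
\rk\{a,0\}=\rk\{0,a\}=\rk a+4\qquad\text{for non-zero } a\in\C_n^\perp. \tag{$**$}
\end{equation}
Part (1) of the next result is \cite[Proposition 9.10]{BDI}. Part (2) corresponds
to \cite[Proposition 8.6 and Lemma 8.9]{BCDI}, and we use the extremal elements
constructed there.

\begin{prop}
\label{prop:gap}
Let $n\geq3$.
\begin{enumerate}
\item Every non-zero $a$ in $A_n$ satisfies $\rk a\geq4n-4$.
\item Among the elements of $A_{n+1}$ that are not one-sided, the least value of
$\rk$ is $8n-12$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds for $n=3$ because the octonions have no zero-divisors. Assume it
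for some $n\geq3$, and suppose that $u\in A_{n+1}$ is not one-sided. If
$u=\{a,b\}$, then Theorem \ref{thm:main} gives
\[
\rk u\geq\rk a+\rk b-4\geq8n-12.
\]
If $u$ is not in $\HH_{n+1}^\perp$, then Lemma \ref{lem:regular} and Theorem
\ref{thm:outside} give $\rk u\geq2^n+4\geq8n-12$. This proves the lower bound in
(2). Together with \eqref{eq:rank} and the inequality $8n-12\geq4n$, it also proves
(1) for $n+1$, completing the induction.

It remains to attain the bound. By Theorem \ref{thm:main}, it is enough to find
$a$ and $b$ in $\C_n^\perp$ with
\[
\rk a=\rk b=4n-4,\qquad b\perp N(a),\qquad a\perp N(b).
\]
For $n=3$, take any two non-zero $\C$-orthogonal elements of $\C_3^\perp$. If $a$
and $b$ have these properties in $A_n$, then $\{a,0\}$ and $\{b,0\}$ have them in
$A_{n+1}$, by Proposition \ref{prop:one-sided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The sets $T_n^c$ and $T_{n+1}^c$ consist of the unit vectors with $\rk$ at most
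$4n-4+c$ and $4n+c$ respectively. Since $c\leq2^n-4n$, the elements of $T_n^c$ are
zero-divisors, so they lie in $\C_n^\perp$ by Lemma \ref{lem:regular}. By
\eqref{eq:rank}, the one-sided elements of $T_{n+1}^c$ are exactly the $\{a,0\}$
and $\{0,a\}$ with $a$ in $T_n^c$. By Proposition \ref{prop:gap}(2), there are no
other elements if and only if $4n+c<8n-12$. Because $4$ divides $c$, this is
equivalent to $n\geq\frac c4+4$.
\end{proof}

\end{document}
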